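\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\DM}{\mathfrak{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\tP}{\operatorname{P}}
\newcommand{\tQ}{\operatorname{Q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{A Convexity-Free Proof of Duality in\\ Non-Commutative Entropic Optimal Transport}
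\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the duality theorem of Feliciangeli, Gerolin and Portinale for entropic optimal transport between $N$ possibly singular density matrices, including existence, uniqueness and the Gibbs form of the optimizers. The proof minimizes the function $A\mapsto\Tr(e^A-\rho A)$ twice. Minimizing over a translate of the Kronecker sums produces the coupling. Minimizing over all Hermitian matrices produces the inequality which shows that this coupling is the only optimal one. No convexity property, trace inequality or abstract duality theorem is assumed. Convergence of the non-commutative Sinkhorn algorithm and duality for bosons and fermions follow from the same argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a finite dimensional quantum system made of $N$ parts, with Hamiltonian $H$ and temperature $\ep>0$, and suppose that the states $\gamma_1,\dots,\gamma_N$ of the parts are prescribed. The equilibrium state minimizes the free energy
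\begin{equation}\label{eq:F}
F(\Gamma):=\Tr(H\Gamma)+\ep S(\Gamma),\qquad S(\Gamma):=\Tr(\Gamma\log\Gamma),
\end{equation}
among the density matrices $\Gamma$ with these marginals. Feliciangeli, Gerolin and Portinale \cite{FGP} treated this as an entropic transport problem. Their main theorem identifies the minimum with the maximum of an unconstrained dual problem and describes the optimizers on both sides. Their proof goes through $(H,\ep)$-transforms, operator bounds for these transforms, a renormalization map, and the Legendre transform and strict convexity of $S$. The method was extended to other regularizations in \cite{CGMP}.

The theorem also belongs to the theory of maximum entropy states, which goes back to Jaynes \cite{Jay} and Wichmann \cite{Wic}; see \cite{PST,Ji} for recent general versions. That theory offers two shorter routes. The \emph{primal} route, followed by Peyr\'e \cite{Pey}, uses strict convexity of $S$, excludes singular minimizers through the infinite slope of $S$ at the boundary, and then invokes Lagrange duality under Slater's condition. The \emph{dual} route finds a stationary point of the dual functional by coercivity. It then needs a second ingredient, such as Klein's inequality or strict convexity of $\Tr\exp$ (see \cite{Car}), to obtain optimality and uniqueness.

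The point of this paper is that the second ingredient is already contained in the first. For a density matrix $\rho>0$, the function
\begin{equation}\label{eq:f}
f_\rho(A):=\Tr(e^A-\rho A)
\end{equation}
is coercive and has gradient $e^A-\rho$. On a suitable affine subspace, its minimizer gives the Kantorovich potentials. On the whole space its only stationary point is $\log\rho$, which must therefore be the minimizer, and this is weak duality together with its equality case. The proof thus needs only the spectral theorem, the exponential series, and the facts that a continuous coercive function has a minimum and that the derivative vanishes there. In particular, the entropy is never differentiated.

The theorems below are those of \cite{FGP}, and the individual steps have precedents. Liu \cite{Liu} obtains Gibbs states with given marginals, for $H=0$, by minimizing the log-partition function. He deduces coercivity from convexity and from uniqueness of the stationary point on the whole space, whereas we prove coercivity directly and use it in place of convexity. Randig and von Renesse \cite[Lemma 3.1]{RvR}, following \cite[Proposition 3.3]{CGMP}, bound the potentials by rewriting the dual functional with the product coupling and diagonalizing the exponent. Our estimate is a compact form of theirs. Proving an inequality by locating a unique stationary point is an old device, which \cite{FGP} applies to the entropy, where the boundary of the positive cone needs a separate argument. Our contribution is the reduction of the whole theorem to one elementary lemma used twice.

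\subsection*{The algorithm and the symmetric problems}

Two further theorems of \cite{FGP} concern the Sinkhorn algorithm and systems of identical particles, and we derive both. For the first we use the classical compactness argument for cyclic projections, in the tradition of Bregman \cite{Bre} and Csisz\'ar \cite{Csi}; matrix Bregman projections are studied in \cite{Ji}. For the second we use Coleman's construction of fermionic states \cite{Col}, which we recall with its proof. Related representability results at positive temperature appear in \cite{GR,SG}.

\subsection*{Organisation of the paper}

Section \ref{sec:statements} states the results. Sections \ref{sec:prelim} and \ref{sec:duality} contain the complete proof of the main one, Theorem \ref{theo:duality}. Sections \ref{sec:sinkhorn} and \ref{sec:symmetric} treat the algorithm and the symmetric problems. The works cited above are not used in any proof.

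\section{Setting and statements of the main results}\label{sec:statements}

All Hilbert spaces are complex and finite dimensional. We write $\cS(\fk)$ for the real space of Hermitian operators on $\fk$, with scalar product $\Tr(AB)$, and $\DM(\fk)$ for the compact set of density matrices. With the convention $0\log0=0$, the function $S$ is continuous on $\DM(\fk)$. Scalars are identified with multiples of $\unit$, and $\ep>0$ is fixed.

\subsection{Duality and optimizers}

Let $\fh=\fh_1\otimes\dots\otimes\fh_N$, $H\in\cS(\fh)$ and $\gamma_i\in\DM(\fh_i)$. Let $\tQ_i(U)$ act as $U$ on the $i$-th factor and as the identity on the others. The Kronecker sum and the marginals are defined by
\[
\bigoplus_{i}U_i:=\sum_{i=1}^N\tQ_i(U_i),\qquad
\Tr\big(\tP_i(\Gamma)U\big)=\Tr\big(\Gamma\tQ_i(U)\big)\quad\text{for all }U\in\cS(\fh_i).
\]
We call $\Gamma\in\DM(\fh)$ a \emph{coupling}, and write $\Gamma\mapsto\bm\gamma$, if $\tP_i(\Gamma)=\gamma_i$ for all $i$.

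Set $\cO_i=(\ker\gamma_i)^\perp$ and $\cO=\bigotimes_i\cO_i$, and let $H_\cO$ be the compression of $H$ to $\cO$. For potentials $\bm U=(U_1,\dots,U_N)$ with $U_i\in\cS(\cO_i)$, define
\[
\Gamma_{\bm U}:=\exp\Big(\frac{\bigoplus_iU_i-H_\cO}{\ep}\Big)\ \text{ on }\cO,\qquad \Gamma_{\bm U}:=0\ \text{ on }\cO^\perp .
\]
The primal and dual problems are
\[
\mathfrak F^\ep(\bm\gamma):=\inf_{\Gamma\mapsto\bm\gamma}F(\Gamma),\qquad
\mathfrak D^\ep(\bm\gamma):=\sup_{\bm U}\Big\{\sum_{i=1}^N\Tr(U_i\gamma_i)-\ep\Tr\Gamma_{\bm U}+\ep\Big\}.
\]

\begin{theo}[Duality; {\cite[Theorem 2.1]{FGP}}]\label{theo:duality}
For all $N$, $H$ and $\bm\gamma$ as above:
\begin{itemize}
\item[(i)] $\mathfrak F^\ep(\bm\gamma)=\mathfrak D^\ep(\bm\gamma)$.
\item[(ii)] The dual problem has a maximizer $\bm U^\ep$. The maximizers are exactly the tuples $\bm U^\ep+\bm\alpha$ with $\bm\alpha\in\R^N$ and $\sum_i\alpha_i=0$.
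\item[(iii)] The primal problem has exactly one minimizer, namely $\Gamma^\ep=\Gamma_{\bm U^\ep}$.
\end{itemize}
\end{theo}

\subsection{The Sinkhorn iteration}

Let $\mathcal T_i(\bm U)$ be the tuple obtained from $\bm U$ by changing only its $i$-th entry, in such a way that $\tP_i(\Gamma_{\mathcal T_i(\bm U)})=\gamma_i$. Put $\tau=\mathcal T_N\circ\dots\circ\mathcal T_1$.

\begin{theo}[Convergence; \cite{FGP}]\label{theo:sinkhorn}
The condition defining $\mathcal T_i(\bm U)$ has exactly one solution. For every $\bm U^{(0)}$ there are $\bm\alpha^k\in\R^N$ with $\sum_i\alpha_i^k=0$ such that $\bm U^{(k)}:=\tau^k(\bm U^{(0)})+\bm\alpha^k\to\bm U^\ep$. Consequently $\Gamma_{\bm U^{(k)}}\to\Gamma^\ep$.
\end{theo}

\subsection{Bosons and fermions}

Now let every $\fh_i$ be $\C^d$. Denote by $\fh_+$ and $\fh_-$ the symmetric and antisymmetric subspaces of $\fh$, and by $A_\pm$ the compression of an operator $A$ to $\fh_\pm$. A state on $\fh_\pm$ is invariant under permutations, so all its marginals agree. Put
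\[
K_+:=\DM(\C^d),\qquad K_-:=\{\gamma\in\DM(\C^d):\gamma\le 1/N\},\qquad L(U):=\Big(\frac1N\bigoplus_{i}U\Big)_\pm .
\]
We call $\gamma\in K_\pm$ \emph{interior} if $\gamma>0$ and, in the fermionic case, also $\gamma<1/N$. With exponentials taken on $\fh_\pm$, define
\begin{align*}
\mathfrak F^\ep_\pm(\gamma)&:=\inf\big\{F(\Gamma):\Gamma\in\DM(\fh_\pm),\ \tP_1(\Gamma)=\gamma\big\},\\
\mathfrak D^\ep_\pm(\gamma)&:=\sup_{U\in\cS(\C^d)}\big\{\Tr(U\gamma)-\ep\Tr e^{(L(U)-H_\pm)/\ep}+\ep\big\}.
\end{align*}

\begin{theo}[Duality with symmetry; \cite{FGP}]\label{theo:symmetric}
For every $\gamma\in K_\pm$ we have $\mathfrak F^\ep_\pm(\gamma)=\mathfrak D^\ep_\pm(\gamma)$. If $\gamma$ is interior, the dual problem has a unique maximizer $U^\ep_\pm$, and $e^{(L(U^\ep_\pm)-H_\pm)/\ep}$ is the unique primal minimizer.
\end{theo}

The permutation invariance of $H$ assumed in \cite{FGP} will not be needed.

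\section{The a priori estimate and its consequence}\label{sec:prelim}

Recall that $f_\rho(A)=\Tr(e^A-\rho A)$.

\begin{lemma}[Minimization on affine subspaces]\label{lem:min}
Let $\rho\in\DM(\fk)$ and $A_0\in\cS(\fk)$, and let $\cV\subset\cS(\fk)$ be a linear subspace.
\begin{itemize}
\item[(a)] If $\rho\ge\lambda>0$, then $f_\rho(A)\ge\lambda\Tr|A|$ for all $A\in\cS(\fk)$. Hence $f_\rho$ attains its minimum on $A_0+\cV$.
\item[(b)] If $A$ minimizes $f_\rho$ on $A_0+\cV$, then $e^A-\rho\perp\cV$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In an orthonormal eigenbasis of $A$ we have $f_\rho(A)=\sum_j(e^{a_j}-r_ja_j)$, where the $a_j$ are the eigenvalues of $A$ and the $r_j\in[\lambda,1]$ are the diagonal entries of $\rho$. The $j$-th term is at least $\lambda|a_j|$: use $e^a\ge0$ if $a_j\le0$, and $e^a\ge2a$ if $a_j>0$. So $f_\rho$ is continuous and coercive, and has a minimum on every nonempty closed set.

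(b) By cyclicity of the trace, $\frac{d}{dt}\big|_{t=0}\Tr(A+tW)^n=n\Tr(A^{n-1}W)$. Differentiating the exponential series term by term gives, for $W\in\cV$,
\[
0=\frac{d}{dt}\Big|_{t=0}f_\rho(A+tW)=\Tr\big((e^A-\rho)W\big).\qedhere
\]
\end{proof}

The first use of the lemma, with $\cV=\cS(\fk)$, gives a form of Klein's inequality.

\begin{corollary}\label{cor:klein}
For $\Gamma\in\DM(\fk)$ and $A\in\cS(\fk)$ we have $f_\Gamma(A)\ge1-S(\Gamma)$, with equality if and only if $\Gamma=e^A$.
\end{corollary}

\begin{proof}
If $\Gamma>0$, then $f_\Gamma$ has a global minimizer by (a), and this minimizer is $\log\Gamma$ by (b). Since $f_\Gamma(\log\Gamma)=1-S(\Gamma)$, the inequality holds, with equality when $\Gamma=e^A$. The inequality extends to singular $\Gamma$ by continuity. Finally, for any $\Gamma$, equality at $A$ makes $A$ a global minimizer of $f_\Gamma$, so $e^A=\Gamma$ by (b).
\end{proof}

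\section{Multi-marginal duality}\label{sec:duality}

\subsection{Lower bound and optimizers}

Fix $H\in\cS(\fk)$, $\rho\in\DM(\fk)$ and a subspace $\cV\subset\cS(\fk)$ containing $\unit$. For $W\in\cV$ set
\[
G(W):=e^{(W-H)/\ep},\qquad D_\rho(W):=\Tr(\rho W)-\ep\Tr G(W)+\ep,
\]
and let $\cC_\rho:=\{\Gamma\ge0:\Gamma-\rho\perp\cV\}$. Since $\unit\in\cV$, the elements of $\cC_\rho$ have trace one.

\begin{proposition}\label{prop:main}
\begin{itemize}
\item[(a)] For $W\in\cV$ and $\Gamma\in\cC_\rho$ we have $D_\rho(W)\le F(\Gamma)$, with equality if and only if $\Gamma=G(W)$.
\item[(b)] If $\rho>0$, there is exactly one $W^\ep\in\cV$ with $G(W^\ep)\in\cC_\rho$. It is the unique maximizer of $D_\rho$ on $\cV$, the state $G(W^\ep)$ is the unique minimizer of $F$ on $\cC_\rho$, and the optimal values agree.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $\Tr(\rho W)=\Tr(\Gamma W)$, we have
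\begin{equation}\label{eq:identity}
D_\rho(W)=\Tr(H\Gamma)+\ep-\ep f_\Gamma\Big(\frac{W-H}{\ep}\Big),
\end{equation}
and the claim is Corollary \ref{cor:klein}.

(b) Use Lemma \ref{lem:min} a second time, now on $-H/\ep+\cV$. It gives $W^\ep\in\cV$ with $G(W^\ep)\in\cC_\rho$. For any such $W^\ep$, part (a) yields
\[
D_\rho(W)\le F(G(W^\ep))=D_\rho(W^\ep)\le F(\Gamma)\qquad\text{for all }W\in\cV,\ \Gamma\in\cC_\rho .
\]
The second inequality is strict unless $\Gamma=G(W^\ep)$. The first is strict unless $G(W)=G(W^\ep)$, that is, unless $W=W^\ep$. This proves all the claims.
\end{proof}

\subsection{Proof of Theorem \ref{theo:duality}}

Let $\pi_i$ be the orthogonal projection onto $\ker\gamma_i$. A coupling $\Gamma$ satisfies $\Tr(\Gamma\tQ_i(\pi_i))=\Tr(\gamma_i\pi_i)=0$. Being positive semidefinite, it vanishes on the range of $\tQ_i(\pi_i)$, and these ranges span $\cO^\perp$. We may therefore replace $\fh_i$ by $\cO_i$ and $H$ by $H_\cO$, and assume that every $\gamma_i>0$.

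Take $\rho=\gamma_1\otimes\dots\otimes\gamma_N>0$ and let $\cV$ be the space of Kronecker sums of Hermitian operators. Then $\cC_\rho$ is the set of couplings, the dual functional at $\bm U$ equals $D_\rho(\bigoplus_iU_i)$, and $\Gamma_{\bm U}=G(\bigoplus_iU_i)$. Proposition \ref{prop:main}(b) gives (i) and (iii), and shows that the dual maximizers are the tuples with $\bigoplus_iU_i=W^\ep$. For (ii) it remains to note that
\begin{equation}\label{eq:kernel}
\bigoplus_iV_i=0\quad\Longleftrightarrow\quad V_i=\alpha_i\in\R\text{ for all }i,\ \text{ and }\ \sum_i\alpha_i=0 .
\end{equation}
Indeed, the eigenvalues of $\bigoplus_iV_i$ are all the sums $v_1+\dots+v_N$ with $v_i$ an eigenvalue of $V_i$. They all vanish exactly when each $V_i$ has a single eigenvalue and these add up to zero.\qed

\begin{rem}[On the size of the potentials]
This remark is not needed for the proofs. Section 3 of the June 2021 version of \cite{FGP} asserts that, up to additive constants, $U_i^\ep$ lies within $2\|H\|$ of $\ep\log\gamma_i$. The argument there treats the exponential as operator monotone, and the bound can fail. (We have not checked the journal version on this point.)

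Take two qubits, $\ep=1$ and $H=X\otimes X$, where $X,Z$ are the Pauli matrices. For $s>0$ put $r=\sqrt{1+s^2}$ and $\bm U=(0,\,sZ-\log(4\cosh r))$. The operator $B=s\,\unit\otimes Z-H$ satisfies $B^2=r^2$, so $\Gamma_{\bm U}=\frac14(1+\frac{\tanh r}{r}B)$. By Proposition \ref{prop:main}, $\bm U$ is optimal for the marginals of this state, which are $\gamma_1=\frac12$ and $\gamma_2=\frac12(1+\frac{s\tanh r}{r}Z)$. Since $1-s/r\ge1/(2r^2)$, the eigenvalues of $U_2-\log\gamma_2$ differ by at least $2s-\log(4r^2)$. This is unbounded in $s$, although $\|H\|=1$.
\end{rem}

\section{Convergence of the Sinkhorn algorithm}\label{sec:sinkhorn}

\begin{proof}[Proof of Theorem \ref{theo:sinkhorn}]
We keep the reduction and the notation of the previous proof, and put $\cV_i=\tQ_i(\cS(\fh_i))$. Given $W\in\cV$, apply Proposition \ref{prop:main}(b) to the subspace $\cV_i$ and the Hamiltonian $H-W$. The corresponding dual functional differs from $D_\rho(W+\cdot\,)$ by a constant, so we obtain:
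\begin{itemize}
\item[$(*)$] Exactly one $W'\in W+\cV_i$ satisfies $\tP_i(G(W'))=\gamma_i$, and it is the unique maximizer of $D_\rho$ on $W+\cV_i$.
\end{itemize}
As $\tQ_i$ is injective, $\mathcal T_i$ is well defined.

Let $W_{k,0}$ be the Kronecker sum of $\tau^k(\bm U^{(0)})$, and let $W_{k,i}$ be the Kronecker sum after the next $i$ updates, so that $W_{k,N}=W_{k+1,0}$. By $(*)$, no update decreases $D_\rho$. By \eqref{eq:identity} with $\Gamma=\rho$ and Lemma \ref{lem:min}(a), the iterates are therefore bounded, and their values converge to some $m\in\R$.

Let $(W_0,\dots,W_N)$ be any limit point of $(W_{k,0},\dots,W_{k,N})$ as $k\to\infty$. For $i=1,\dots,N$, continuity gives
\[
W_i\in W_{i-1}+\cV_i,\qquad \tP_i(G(W_i))=\gamma_i,\qquad D_\rho(W_{i-1})=D_\rho(W_i)=m .
\]
Hence $W_{i-1}=W_i$ by $(*)$. Thus $G(W_0)$ has all the prescribed marginals, and $W_0=W^\ep$ by Proposition \ref{prop:main}(b). It follows that $W_{k,0}\to W^\ep$.

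Choose $\bm\alpha^k$ with zero sum so that the first $N-1$ entries of $\bm U^{(k)}-\bm U^\ep$ are traceless. By \eqref{eq:kernel}, the Kronecker sum is an injective linear map on such tuples. Since it sends $\bm U^{(k)}-\bm U^\ep$ to $W_{k,0}-W^\ep\to0$, we conclude that $\bm U^{(k)}\to\bm U^\ep$.
\end{proof}

\section{Bosonic and fermionic duality}\label{sec:symmetric}

Here we need a substitute for the product coupling. Let $\omega$ be the normalized identity on $\fh_\pm$. Note that $K_-\ne\emptyset$ forces $N\le d$, so that $\fh_-\neq\{0\}$.

\begin{lemma}[Reference states; cf.\ \cite{Col}]\label{lem:reference}
Every $\gamma\in K_\pm$ is the marginal of some $\rho\in\DM(\fh_\pm)$. If $\gamma$ is interior, $\rho$ can be chosen positive definite.
\end{lemma}

\begin{proof}
Diagonalize $\gamma=\sum_jg_j|\psi_j\rangle\langle\psi_j|$. For bosons take $\rho=\sum_jg_j(|\psi_j\rangle\langle\psi_j|)^{\otimes N}$. For fermions, $(Ng_j)_j$ lies in the polytope $\{x\in[0,1]^d:\sum_jx_j=N\}$. A point of this polytope with one non-integer coordinate has at least two, and so is not a vertex. Thus $(Ng_j)_j$ is a convex combination of indicator vectors of $N$-element sets $J$. The normalized Slater determinant $\bigwedge_{j\in J}\psi_j$ has marginal $\frac1N\sum_{j\in J}|\psi_j\rangle\langle\psi_j|$, so the corresponding mixture of these states has marginal $\gamma$.

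If $\gamma$ is interior, then $\gamma'=(\gamma-t\tP_1(\omega))/(1-t)$ lies in $K_\pm$ for small $t>0$. Choose $\rho'$ with marginal $\gamma'$, and take $\rho=(1-t)\rho'+t\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:symmetric}]
Apply Proposition \ref{prop:main} on $\fh_\pm$, with Hamiltonian $H_\pm$, with $\cV$ the range of $L$, and with $\rho$ from Lemma \ref{lem:reference}. We have $L(\unit)=\unit$ and
\begin{equation}\label{eq:adjoint}
\Tr(\Gamma L(U))=\Tr(\tP_1(\Gamma)U)\qquad\text{for all }\Gamma\in\DM(\fh_\pm),\ U\in\cS(\C^d).
\end{equation}
So $\cC_\rho$ is the set of states on $\fh_\pm$ with marginal $\gamma$, and the dual functional is $D_\rho\circ L$.

If $\gamma$ is interior, we take $\rho>0$, and part (b) gives the theorem once we know that $L$ is injective. Suppose $L(U)=0$. By \eqref{eq:adjoint} and Lemma \ref{lem:reference}, $U$ is orthogonal to $K_\pm$. This set contains a neighborhood of $\gamma$ in the hyperplane of trace-one matrices, and so spans $\cS(\C^d)$. Hence $U=0$.

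For general $\gamma\in K_\pm$, part (a) gives $\mathfrak D^\ep_\pm(\gamma)\le\mathfrak F^\ep_\pm(\gamma)<\infty$. For $t\in(0,1)$, let $\Gamma_t$ and $W_t$ be the optimizers that part (b) provides for $\rho_t=(1-t)\rho+t\omega>0$. Using (a) for $\omega\in\cC_\omega$, we get
\[
F(\Gamma_t)=D_{\rho_t}(W_t)=(1-t)D_\rho(W_t)+tD_\omega(W_t)\le(1-t)\,\mathfrak D^\ep_\pm(\gamma)+tF(\omega).
\]
By compactness, $\Gamma_t$ has a limit point $\Gamma$ as $t\to0$. It lies in $\cC_\rho$ and satisfies $F(\Gamma)\le\mathfrak D^\ep_\pm(\gamma)$, which proves the reverse inequality.
\end{proof}

\end{document}
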